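\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Determination of nonlinear terms from one measurement]{Determination of the nonlinear term in plasma equilibrium equations on domains without corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of $f$ in $-\Delta u=f(u)$, $u|_{\partial\Omega}=0$, from the normal derivative of one solution. This is impossible on a ball, and uniqueness for general analytic $f$ was known for planar domains with a corner. We prove uniqueness, in every dimension, whenever the boundary is of class $\mathcal C^{1+\alpha}$ and fails to be analytic at one point where a nonzero flux is measured. This covers generic smooth domains. The same method determines both profiles of the Grad--Shafranov equation, as well as general analytic terms $f(x,u)$, with Lipschitz stability in finite dimensional families. We also construct strictly convex analytic domains, other than discs, on which uniqueness fails. The uniqueness proof linearizes the problem along the boundary and tests it against solutions that concentrate there.
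\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Let $\Omega\subset\R^n$, $n\geq2$, be bounded, open and connected, with boundary of class $\mathcal C^{1+\alpha}$, $0<\alpha<1$, and outward normal $\nu$. Fix a connected open set $U\supset\overline\Omega$, an open interval $I\ni0$ and a known analytic vector field $\beta$ on $U$. Throughout, analytic means real analytic. For $f:U\times I\to\R$, consider
\begin{equation}\label{eq}
\begin{cases}
-\Delta u-\beta\cdot\nabla u=f(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
A solution is a weak solution $u\in\mathcal C^{1+\alpha}(\overline\Omega)$ with values in $I$. We do not assume that it is unique. Given an open subset $S$ of $\partial\Omega$, we ask whether the single function $\partial_\nu u|_S$ determines $f$.

Call a boundary point \emph{singular} if $\partial\Omega$ is not an analytic hypersurface in any neighborhood of it. A $\mathcal C^\infty$ boundary may consist entirely of singular points. We fix a set $\Sigma\subset S$ of singular points and work under one of the following conditions.
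\begin{itemize}
\item[(i)] $f$ does not depend on $x$, and $\Sigma$ is not empty.
\item[(ii)] $n=2$, $\overline\Omega\subset\{x_1>0\}$, $f(x,t)=x_1^2g(t)+\tilde g(t)$, and $\Sigma$ contains two points with different first coordinates.
\item[(iii)] $f$ depends on both $x$ and $t$ in an arbitrary way, and $\Sigma$ is a nonempty open subset of $\partial\Omega$.
\end{itemize}

\subsection{Motivations}
With $\beta=(-1/x_1,0)$ and $f$ as in (ii), problem \eqref{eq} is the Grad--Shafranov equation for an axisymmetric plasma whose cross-section $\Omega$ is bounded by a flux surface. The profile $g$ is the derivative of the pressure, $\tilde g$ comes from the toroidal field, and $\partial_\nu u$ gives the poloidal field on the boundary. Recovering $g$ and $\tilde g$ from this field is the equilibrium reconstruction problem for tokamaks \cite{Bl}. The equation $-\Delta u=f(u)$ is its cylindrical version, and it also describes steady planar Euler flows.

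The Dirichlet datum is imposed by the model, so there is no Dirichlet-to-Neumann map to probe. The shape of $\Omega$ must play a role. Indeed, on a ball a radial solution of $-\Delta u=f(u)$ has constant flux, and only the number $\int_\Omega f(u)\,dx$ is measured.

\subsection{Known results}
When the Dirichlet data can be varied, uniqueness for semilinear terms goes back to \cite{IS,IN}. Kian \cite{K1} obtained Lipschitz and H\"older stability for terms independent of $x$, with measurements on an arbitrary part of the boundary. He linearizes the problem and inserts singular solutions in the resulting integral identity. The boundary value of the unknown coefficient then dominates, whatever the lower order terms are. Results with few measurements, such as \cite{PR,K2}, use nonconstant Dirichlet data.

The problem with zero Dirichlet data was studied by Beretta and Vogelius \cite{BV1,BV2,BV3}. For planar domains with a corner they showed, under suitable hypotheses, that the flux determines the derivatives of $f$ at $0$, and therefore an analytic $f$. The paper \cite{BV2} concerns the Grad--Shafranov equation. For smooth domains, the results we know are restricted to affine $f$. Vogelius \cite{Vo} proved that, on suitable convex planar domains other than discs, only finitely many affine terms fit the data, and he pointed out the link with the Pompeiu--Schiffer problem. See also \cite{Da,DM}. To our knowledge, uniqueness for general analytic $f$ was not known on any smooth domain, and it was not known whether balls are the only exceptions for positive $f$.

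In related problems, exceptional domains are known to be regular. This is Williams' theorem for the Pompeiu problem \cite{Wi}, and the subject of \cite{CV,SS} for non-scattering media. These works rest on the theory of Kinderlehrer, Nirenberg and Spruck \cite{KN,KNS}, which also treats overdetermined problems for two solutions, such as two-membrane problems. In our setting that theory applies to terms $f_1,f_2$ with a low order of contact at $t=0$. The inverse problem requires every order of contact, and the free boundary problem degenerates accordingly.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $f_1,f_2$ be analytic on $U\times I$, and let one of the conditions (i), (ii), (iii) hold for both. Let $u_j$ solve \eqref{eq} with $f=f_j$, and assume that $\partial_\nu u_1$ does not vanish on $\Sigma$. If
$$\partial_\nu u_1=\partial_\nu u_2\quad\text{on }S,$$
then $f_1=f_2$ and $u_1=u_2$. Under condition (i), if $f_1,f_2$ are only of class $\mathcal C^\infty$, then $f_1^{(k)}(0)=f_2^{(k)}(0)$ for all $k\geq0$.
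\end{theorem}

If $f_1\geq0$ and $u_1\not\equiv0$, the flux vanishes nowhere, by the Hopf lemma for $\mathcal C^{1+\alpha}$ domains \cite{AN}. Nowhere analytic functions form a residual subset of $\mathcal C^\infty$ \cite{Mo}. So, for a generic smooth domain, the requirements on $\Sigma$ can be met in every $S$.

In finite dimensional families the recovery is Lipschitz stable, and it survives perturbations of the domain.

\begin{theorem}\label{t2}
Let $\mathcal F$ be a finite dimensional normed space of analytic functions on $U\times I$, all satisfying the same condition (i), (ii) or (iii). Let $R>0$ with $[-R,R]\subset I$. There exist $C,\varepsilon>0$ with the following property. Let $\Phi$ be a diffeomorphism of $\R^n$ with $\norm{\Phi-\mathrm{Id}}_{\mathcal C^{1+\alpha}}\leq\varepsilon$. Let $u_j$ solve \eqref{eq} in $\Phi(\Omega)$ with $f=f_j\in\mathcal F$, $j=1,2$, and assume that
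$$\norm{f_j}_{\mathcal F}\leq R,\qquad\norm{u_j}_{L^\infty}\leq R,\qquad|\partial_\nu u_1|\geq1/R\ \text{ on }\Phi(\Sigma).$$
Then
\begin{equation}\label{stab}
\norm{f_1-f_2}_{\mathcal F}+\norm{u_1-u_2}_{L^\infty(\Phi(\Omega))}\leq C\norm{\partial_\nu u_1-\partial_\nu u_2}_{L^1(\Phi(S))}.
\end{equation}
\end{theorem}

The boundary of $\Phi(\Omega)$ may be analytic. For instance, take polynomials in $t$ of a given degree and solutions whose flux is bounded away from zero. For fixed a priori bounds, \eqref{stab} then holds on an open and dense set of $\mathcal C^{1+\alpha}$ domains.

Our last result shows that in Theorem \ref{t1} it would not suffice to exclude balls.

\begin{theorem}\label{t3}
There are strictly convex planar domains with analytic boundary, arbitrarily $\mathcal C^2$-close to the unit disc but not discs, on which the following holds. For $f_1=2$ and some positive polynomial $f_2$ of degree two, the problems $-\Delta u_j=f_j(u_j)$, $u_j|_{\partial\Omega}=0$, have positive solutions with $\partial_\nu u_1=\partial_\nu u_2$ on all of $\partial\Omega$.
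\end{theorem}

Thus, for analytic terms $f(u)$ with nonvanishing flux measured on the whole boundary, every exceptional $\mathcal C^{1+\alpha}$ domain is analytic, and the exceptional domains are not all balls. We do not classify them. Nor do we recover a non-analytic $f$ beyond its Taylor series at $0$, or reprove the results for corners.

One step in the proofs of Theorems \ref{t1} and \ref{t2} parallels the argument of \cite{K1}. We cannot linearize with respect to the Dirichlet datum, so we linearize by sliding the solution along the boundary. Take $t=u$ as a coordinate, as in \cite{KN}, and suppose that $f_1-f_2$ vanishes to order $m-1$ at $t=0$. The two linearized equations are then conductivity equations. To leading order, their conductivities differ by a multiple of $t^m$ times a definite matrix. As in \cite{K1}, testing against solutions that concentrate at the boundary isolates this leading term. Here it produces an elliptic equation for the boundary itself, which forces the boundary to be analytic.

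Concentrating solutions were introduced in boundary determination in \cite{KV,Al}. To reach analyticity we use the parameter trick of \cite{An}. It needs no smoothness in $t$, in line with the analyticity of streamlines proved in \cite{Na}. The compactness argument for Theorem \ref{t2} is of a standard type \cite{Bo}; see also \cite{Ca}. Theorem \ref{t3} is a bifurcation argument in the manner of \cite{CR}.

Section 2 contains the change of variables and the function spaces. In Section 3 we solve the linearized problem by means of the special solutions. The three theorems are proved in Section 4.

\section{Preliminary properties}

We use two classical results. The first is the Schauder estimate
$$\norm v_{\mathcal C^{1+\alpha}}\leq C(\norm v_{L^\infty}+\norm g_{L^\infty})$$
for $\dv(M\nabla v)+a\cdot\nabla v+a_0v=g$, where $M\in\mathcal C^\alpha$ is uniformly elliptic and $a,a_0$ are bounded. It holds in the interior, and up to any $\mathcal C^{1+\alpha}$ part of the boundary on which $v=0$ \cite[Section 8.11]{GT}. The second is unique continuation: if $v\in\mathcal C^1(\overline\Omega)$ satisfies $|\Delta v|\leq C(|v|+|\nabla v|)$ and $v=\partial_\nu v=0$ on $S\neq\emptyset$, then $v=0$. This follows from \cite[Theorem 17.2.6]{Ho} after extending $v$ by zero across $S$.

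Conditions (i)--(iii) enter only through the next lemma.

\begin{lem}\label{l1}
Let $h\not\equiv0$ be analytic on $U\times I$, and let (i), (ii) or (iii) hold for $h$. Then $h(x,t)=t^{m-1}c(x,t)$, where $m\geq1$ is an integer, $c$ is analytic, and $c(x_0,0)\neq0$ for some $x_0\in\Sigma$.
\end{lem}

\begin{proof}
Factor out the largest possible power of $t$, so that $c_0=c(\cdot,0)\not\equiv0$. In case (i), $c_0$ is constant. In case (ii), it is an affine function of $x_1^2$ and vanishes for at most one $x_1>0$.

In case (iii), suppose that $c_0=0$ on $\Sigma$. By analyticity, some derivative of $c_0$ is not identically zero on $\Sigma$. Choose one of minimal order. Then some derivative of order one less vanishes on $\Sigma$ and has nonzero gradient at a point of $\Sigma$. Near that point its zero set is an analytic hypersurface which coincides with $\Sigma$. This is impossible, since the points of $\Sigma$ are singular.
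\end{proof}

Write $y=(y',t)\in\R^{n-1}\times\R$, and set
$$K_r=\{|y'|<r,\ |t|<r\},\qquad Q_r=K_r\cap\{t>0\}.$$
Let $u$ solve \eqref{eq}, with $\partial_\nu u(x_0)\neq0$. After a rigid motion and multiplication of $u$ by a nonzero constant, we may assume that $x_0=0$, that $e_n$ is the inward normal there, and that $\nabla u(0)=e_n$. These operations preserve the form of \eqref{eq} and the factorization in Lemma \ref{l1}.

The map $x\mapsto(x',u(x))$ has a local inverse $y\mapsto(y',\psi(y))$, where $\psi\in\mathcal C^{1+\alpha}(\overline{Q_r})$, $\psi(0)=0$ and $\nabla\psi(0)=e_n$. Near $0$, the boundary is the graph of $\psi(\cdot,0)$. We have
$$\nabla u=\frac{(-\nabla'\psi,1)}{\psi_t},\qquad\partial_{x_i}=\partial_{y_i}-\frac{\psi_{y_i}}{\psi_t}\partial_t\ \ (i<n),\qquad\partial_{x_n}=\frac1{\psi_t}\partial_t.$$
Since $u\in W^{2,p}_{\rm loc}(\Omega)$ for every finite $p$, these formulas give
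$$-\Delta u=\dv A(\nabla\psi),\qquad A(p)=\Big(\frac{p'}{p_n},\ -\frac{1+|p'|^2}{2p_n^2}\Big).$$
Hence
\begin{equation}\label{hod}
\dv A(\nabla\psi)=B_f(y,\psi,\nabla\psi),\qquad B_f(y,s,p)=f(y',s,t)+\beta(y',s)\cdot\frac{(-p',1)}{p_n}.
\end{equation}
The matrix $DA(p)$ is the Hessian of $(1+|p'|^2)/(2p_n)$. Therefore
\begin{equation}\label{lin}
DA(e_n)=\mathrm{Id},\qquad DA(e_n+q)e_n=e_n-\Lambda q+O(|q|^2),\qquad\Lambda=\operatorname{diag}(1,\dots,1,3).
\end{equation}

Now let $u_1,u_2$ be two solutions with $\partial_\nu u_1=\partial_\nu u_2$ near $x_0$, and let $\psi_1,\psi_2$ be their transforms. For $\delta>0$, put $\psi=\psi_1$ and $\phi=(\psi_2-\psi_1)/\delta$. If $(f_2-f_1)/\delta=t^{m-1}c$, subtracting the two equations \eqref{hod} gives
\begin{equation}\label{sys}
\begin{cases}
\dv A(\nabla\psi)=B(y,\psi,\nabla\psi)&\text{in }Q_r,\\
\dv\big(\cM(\nabla\psi,\nabla\phi)\nabla\phi\big)=a\cdot\nabla\phi+a_0\phi+t^{m-1}c(y',\psi,t)&\text{in }Q_r,\\
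\phi=\partial_t\phi=0&\text{on }\{t=0\}.
\end{cases}
\end{equation}
Here $B=B_{f_1}$ and
\begin{equation}\label{coef}
\begin{gathered}
\cM(p,q)=\int_0^1DA(p+\theta\delta q)\,d\theta,\\
(a_0,a)=\int_0^1(\partial_s,\nabla_p)B_{f_2}(y,\psi+\theta\delta\phi,\nabla\psi+\theta\delta\nabla\phi)\,d\theta.
\end{gathered}
\end{equation}
These formulas also make sense for $\delta=0$.

Call a function of $t$ and of other variables $\zeta$ \emph{admissible} near $(0,\zeta_0)$ if it extends to a bounded continuous function, holomorphic in $\zeta$, on the product of an interval $[0,t_0]$ and a complex neighborhood of $\zeta_0$. The variable $y'$ is always part of $\zeta$. In all the cases of Theorem \ref{t1}, the functions $B,a,a_0,c$ are admissible near the values their arguments take at $y=0$. Moreover, $\cM$ is analytic near $(e_n,0)$ and $\cM(p,0)=DA(p)$.

We finish with the function spaces. Let $\T=(\R/2\pi\mathbb Z)^{n-1}$, with normalized measure, and $\Pi=\T\times(0,\infty)$. We view $Q_2$ as a subset of $\Pi$. Let $\cA$ be the Banach algebra of continuous complex functions on $\Pi$ with
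$$\norm g_{\cA}=\sup_{t>0}\norm{g(\cdot,t)}_{\mathcal C^\alpha(\T)}<\infty.$$
A hat denotes Fourier coefficients in $y'$, and $D=-i\nabla'$. Let $\Delta_j$, $j\geq0$, be a Littlewood--Paley decomposition of the nonzero frequencies, with $|\xi|\sim2^j$ on the $j$th piece. The norm of $\mathcal C^\alpha(\T)$ is equivalent to $|\hat g(0)|+\sup_j2^{j\alpha}\norm{\Delta_jg}_{L^\infty}$.

If $\sigma(\xi)$ is smooth for $\xi\neq0$ and homogeneous of degree $d$, then for some $C,c_*>0$,
\begin{equation}\label{LP}
\norm{\sigma(D)e^{-s|D|}\Delta_jg}_{L^\infty}\leq C2^{jd}e^{-c_*2^js}\norm{\Delta_jg}_{L^\infty},\qquad s\geq-2^{-j}.
\end{equation}
Indeed, on a fixed annulus each derivative of $\sigma(\xi)e^{-2^js|\xi|}$ is $O(e^{-c_*2^js})$. After a smooth cutoff to the annulus, the inverse Fourier transform satisfies the same bound in $L^1$. Dilation and periodization do not increase the $L^1$ norm.

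\section{Special solutions for the linearized problem}

Fix an integer $m\geq1$. Our special solutions are the harmonic functions
$$v_\xi(y)=e^{-i\xi\cdot y'-|\xi|t},\qquad\xi\in\mathbb Z^{n-1}\setminus\{0\}.$$
They are the Fourier modes of the singular solution with a pole on the boundary, that is, of the Poisson kernel. They concentrate in a layer of width $1/|\xi|$. For a vector field $H=(H',H_n)$ we write
$$\kappa=|\xi|,\qquad H_\pm(\xi,t)=i\kappa^{-1}\xi\cdot\hat H'(\xi,t)\pm\hat H_n(\xi,t),$$
so that
\begin{equation}\label{pair}
\int_\Pi H\cdot\nabla v_\xi\,dy=-\kappa\int_0^\infty e^{-\kappa t}H_+(\xi,t)\,dt.
\end{equation}

\subsection{Solutions with zero Cauchy data}

\begin{lem}\label{l2}
Let $\omega(t)=(t+\varepsilon)^l$, with $\varepsilon\geq0$ and $0\leq l\leq m$, and let $H\in\omega\cA^n$. The problem
\begin{equation}\label{cauchy}
\nabla Z\in\omega\cA^n,\qquad Z|_{t=0}=0,\qquad\int_\Pi(\nabla Z-H)\cdot\nabla v\,dy=0\quad\text{for all }v\in\mathcal C_c^\infty(\overline\Pi)
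\end{equation}
has a solution if and only if $\int_\Pi H\cdot\nabla v_\xi\,dy=0$ for all $\xi\neq0$. The solution is unique, and
$$\norm{\omega^{-1}\nabla Z}_{\cA}\leq C_0\norm{\omega^{-1}H}_{\cA},$$
where $C_0$ depends only on $n$, $\alpha$ and $m$.
\end{lem}

When $\nabla Z$ and $H$ tend to $0$ uniformly as $t\to0$, the last condition in \eqref{cauchy} just says that $\Delta Z=\dv H$ in $\Pi$.

\begin{proof}
The zero mode is determined by $\partial_t\hat Z(0,t)=\hat H_n(0,t)$ and obeys the estimate. For $\xi\neq0$, put $Y_\pm=\partial_t\hat Z-\hat H_n\pm\kappa\hat Z$. The equation and the two boundary conditions become
$$\partial_tY_\pm=\pm\kappa Y_\pm+\kappa H_\pm,\qquad Y_\pm(\xi,0)=0.$$
Hence
\begin{equation}\label{Y}
Y_-=\kappa\int_0^te^{-\kappa(t-s)}H_-\,ds,\qquad Y_+=\kappa\int_0^te^{\kappa(t-s)}H_+\,ds.
\end{equation}
This proves uniqueness. By \eqref{pair}, $Y_+$ has polynomial growth exactly when $\int_\Pi H\cdot\nabla v_\xi\,dy=0$. In that case we also have
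\begin{equation}\label{Yplus}
Y_+=-\kappa\int_t^\infty e^{-\kappa(s-t)}H_+\,ds.
\end{equation}
The gradient of $Z$ is recovered from
\begin{equation}\label{grad}
\widehat{\nabla'Z}=\frac{i\xi}{2\kappa}(Y_+-Y_-),\qquad\partial_t\hat Z=\hat H_n+\frac{Y_++Y_-}2.
\end{equation}

Assume that $\norm{\omega^{-1}H}_{\cA}=1$, so that $\norm{\Delta_jH(\cdot,s)}_{L^\infty}\leq C2^{-j\alpha}\omega(s)$. We estimate the $j$th dyadic piece of $Y_\pm$ with \eqref{LP}. For $Y_-$ at any $t$, and for $Y_+$ when $t\leq2^{-j}$, use \eqref{Y} and $\omega(s)\leq\omega(t)$. For $Y_+$ when $t>2^{-j}$, use \eqref{Yplus} and
$$\omega(s)\leq\omega(t)\big(1+2^j(s-t)\big)^m,\qquad s\geq t.$$
In each case the bound is $C2^{-j\alpha}\omega(t)$. The dyadic series given by \eqref{grad} therefore converges locally uniformly. This proves existence and the estimate.
\end{proof}

As a first application, we find how fast $\phi$ vanishes at the boundary.

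\begin{lem}\label{l3}
Let $\phi\in\mathcal C^{1+\alpha}(\overline{Q_r})$ solve
$$\dv(M\nabla\phi)=a\cdot\nabla\phi+a_0\phi+t^{m-1}c\ \text{ in }Q_r,\qquad\phi=\partial_t\phi=0\ \text{ on }\{t=0\}.$$
Assume that $M\in\mathcal C^\alpha(\overline{Q_r})$, $M(0)=\mathrm{Id}$ and $c(0)=m$. Assume also that $a,a_0,c$ are continuous on $\overline{Q_r}$ and of class $\mathcal C^\alpha$ in $y'$, uniformly in $t$. Then, near $0$, the field $G=t^{-m}\nabla\phi$ is bounded and of class $\mathcal C^\alpha$ in $y'$, uniformly in $t$. Moreover, $G(y)\to e_n$ as $y\to0$.
\end{lem}

\begin{proof}
The hypotheses are preserved when $\phi$ is replaced by
$$\phi_\rho(y)=\rho^{-m-1}\phi(\rho y).$$
So we may assume that $r=2$ and that $\norm{\tilde\eta(\mathrm{Id}-M)}_{\cA}\leq1/(2C_0)$, as a multiplier of $\cA^n$, for some $\tilde\eta\in\mathcal C_c^\infty(K_2)$ equal to $1$ on $K_1$.

We show by induction on $l=0,\dots,m$ that $\eta\nabla\phi\in t^l\cA^n$ for all $\eta\in\mathcal C_c^\infty(K_1)$. This is clear for $l=0$. Suppose that it holds for some $l<m$. Integrating in $t$, we get $\eta\phi\in t^{l+1}\cA$ for all such $\eta$. Denote the right hand side of the equation by $F$. Then $Z=\eta\phi$ satisfies
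$$\Delta Z=\dv\big(\tilde\eta(\mathrm{Id}-M)\nabla Z+H_0\big),\qquad H_0=\phi M\nabla\eta+e_n\int_0^t(\nabla\eta\cdot M\nabla\phi+\eta F)\,ds,$$
and $H_0\in t^{l+1}\cA^n$. Apply Lemma \ref{l2} with $\omega=(t+\varepsilon)^{l+1}$, $\varepsilon>0$, and absorb the first term. This gives
$$\norm{\omega^{-1}\nabla Z}_{\cA}\leq2C_0\norm{t^{-l-1}H_0}_{\cA}.$$
Letting $\varepsilon\to0$ completes the induction and proves the first assertion.

It follows that $|\phi_\rho|\leq Ct^{m+1}$ and $|\nabla\phi_\rho|\leq Ct^m$, uniformly as $\rho\to0$. By the interior Schauder estimate, every sequence $\rho\to0$ has a subsequence along which $\phi_\rho$ converges in $\mathcal C^1_{\rm loc}(\{t>0\})$. The limit solves $\Delta\phi_*=mt^{m-1}$. Thus $\phi_*-t^{m+1}/(m+1)$ is harmonic with zero Cauchy data, and so it vanishes. Hence $G(0,\rho)=\nabla\phi_\rho(0,1)\to e_n$. The uniform H\"older continuity in $y'$ gives the last assertion.
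\end{proof}

\subsection{The linearized system}
By \eqref{lin}, the principal part of \eqref{sys}, linearized at $\psi=t$ and $\phi=t^{m+1}/(m+1)$, is
\begin{equation}\label{model}
\Delta\chi=\dv E,\qquad\Delta Z-\dv(t^m\Lambda\nabla\chi)=\dv(t^mH)\qquad\text{in }\Pi.
\end{equation}
There is no boundary condition on $\chi$, whose trace is the displacement of the boundary, and there are two on $Z$.

Let $X$ be the Banach space of pairs $V=(\chi,Z)$ such that
$$\nabla\chi\in\cA^n,\qquad t^{-m}\nabla Z\in\cA^n,\qquad Z|_{t=0}=0,\qquad\hat\chi(0,2)=\hat\chi(0,3)=0,$$
with the norm $\norm{\nabla\chi}_{\cA}+\norm{t^{-m}\nabla Z}_{\cA}$. Integration in $t$ shows that
$$jV=\Big(\frac{\chi}{1+t},\ \nabla\chi,\ \frac{Z}{t^{m+1}},\ \frac{\nabla Z}{t^m}\Big)$$
defines a bounded linear map $j:X\to\cA^{2n+2}$. The value of $\chi$ at the origin is a bounded linear functional on $X$.

\begin{prop}\label{p1}
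For all $E,H\in\cA^n$, the system \eqref{model} has a unique solution $\cS(E,H)\in X$. The linear map $\cS$ is bounded.
\end{prop}

\begin{proof}
We first construct a particular solution $\chi^0$ of $\Delta\chi^0=\dv E$. For $\xi\neq0$, use the formula for $Y_-$ in \eqref{Y}, together with \eqref{Yplus} and \eqref{grad}, with $E$ in place of $H$. For $\xi=0$, take $\int_2^t\hat E_n(0,s)\,ds$ and add the multiple of $t-2$ that makes it vanish at $t=3$. By \eqref{LP}, $\norm{\nabla\chi^0}_{\cA}\leq C\norm E_{\cA}$. Any other solution with bounded gradient and the same normalization has the form
$$\chi=\chi^0+e^{-t|D|}b,\qquad\hat b(0)=0.$$

Put $\tilde H=H+\Lambda\nabla\chi^0$. By Lemma \ref{l2} with $\omega=t^m$, the second equation has a solution $Z$ of the required kind if and only if
$$\int_\Pi t^m\big(\tilde H+\Lambda\nabla e^{-t|D|}b\big)\cdot\nabla v_\xi\,dy=0,\qquad\xi\neq0.$$
The term containing $b$ is a pairing of two concentrating solutions:
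\begin{equation}\label{key}
\int_\Pi t^m\Lambda\nabla\overline{v_\xi}\cdot\nabla v_\xi\,dy=4\kappa^2\int_0^\infty t^me^{-2\kappa t}\,dt=m!\,(2\kappa)^{1-m}\neq0.
\end{equation}
By \eqref{pair} and \eqref{key}, the condition determines $b$ uniquely, through
$$\kappa\,\hat b(\xi)=\frac{2^{m-1}}{m!}\,\kappa^{m+1}\int_0^\infty t^me^{-\kappa t}\tilde H_+(\xi,t)\,dt.$$
Now \eqref{LP} gives
$$\norm{\Delta_j|D|b}_{L^\infty}\leq C2^{-j\alpha}\|\tilde H\|_{\cA}\,2^{j(m+1)}\int_0^\infty t^me^{-c_*2^jt}\,dt\leq C2^{-j\alpha}\|\tilde H\|_{\cA}.$$
Using \eqref{LP} once more, we get $\norm{\nabla e^{-t|D|}b}_{\cA}\leq C\|\tilde H\|_{\cA}$. Lemma \ref{l2} then yields a unique $Z$, with the required bound.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t1}}
The main step is the following regularity result.

\begin{prop}\label{p2}
Let $\psi,\phi\in\mathcal C^{1+\alpha}(\overline{Q_r})$ be a real solution of \eqref{sys}, with $\psi(0)=0$ and $\nabla\psi(0)=e_n$. Assume that $B,a,a_0,c$ are admissible, that $\cM$ is analytic near $(e_n,0)$ with $\cM(p,0)=DA(p)$, and that $c(0)\neq0$. Then $\psi(\cdot,0)$ is analytic near $0$.
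\end{prop}

\begin{proof}
Multiplying $\phi$ by a constant, we may assume that $c(0)=m$.

\emph{Step 1: rescaling.} For small $\rho>0$, define $V=(\chi,Z)$ on $Q_2$ by
$$\chi(y)=\rho^{-1}\psi(\rho y)-t,\qquad Z(y)=\rho^{-m-1}\phi(\rho y)-\frac{t^{m+1}}{m+1}.$$
Fix $\eta\in\mathcal C_c^\infty(K_1)$ equal to $1$ on $K_{1/2}$, and put $V_0=\eta V$. We have $\norm\chi_{\mathcal C^{1+\alpha}(Q_1)}=O(\rho^\alpha)$. Also $t^{-m}\nabla Z=G(\rho y)-e_n$, with $G$ as in Lemma \ref{l3}. This field tends to $0$ uniformly on $Q_1$, and its H\"older seminorm in $y'$ is $O(\rho^\alpha)$. Therefore
\begin{equation}\label{small}
V_0\in X,\qquad\norm{V_0}_X\to0\quad\text{as }\rho\to0.
\end{equation}

Write $z=(z_0,z_1,z_2,z_3)$ for the components of $jV$. In $Q_1$, the equations \eqref{sys} become
\begin{equation}\label{res}
\dv P_1(y,jV)=p_1(y,jV),\qquad\dv\big(t^mP_2(y,jV)\big)=t^{m-1}p_2(y,jV),
\end{equation}
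where
\begin{align*}
P_1&=A(e_n+z_1)-A(e_n),\qquad p_1=\rho B,\\
P_2&=\cM\big(e_n+z_1,\ \rho^mt^m(e_n+z_3)\big)(e_n+z_3)-e_n,\\
p_2&=c-m+\rho t\,a\cdot(e_n+z_3)+\rho^2t^2a_0\Big(\frac1{m+1}+z_2\Big).
\end{align*}
In $B,c,a,a_0$, the arguments $y,\psi,\nabla\psi,\phi,\nabla\phi$ are replaced respectively by
$$\rho y,\quad\rho\big(t+(1+t)z_0\big),\quad e_n+z_1,\quad(\rho t)^{m+1}\Big(\frac1{m+1}+z_2\Big),\quad(\rho t)^m(e_n+z_3).$$

For small $\rho$, the functions $P_i,p_i$ are continuous for $t\in[0,1]$, and holomorphic in $(y',z)$ on a fixed complex neighborhood of $\{|y'|\leq1\}\times\{0\}$. They converge uniformly there as $\rho\to0$, and we use the limits as their values for $\rho=0$. By \eqref{lin}, for $\rho=0$ we have
\begin{equation}\label{limit}
p_1=p_2=0,\qquad P_1=z_1+O(|z|^2),\qquad P_2=z_3-\Lambda z_1+O(|z|^2).
\end{equation}

\emph{Step 2: sliding along the boundary.} Fix $\eta_0\in\mathcal C_c^\infty(K_{1/4})$ equal to $1$ near $0$. For small $\lambda\in\R^{n-1}$, set
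$$\Theta_\lambda(y)=(y'+\eta_0(y)\lambda,\ t),\qquad V_\lambda=V_0\circ\Theta_\lambda.$$
The diffeomorphism $\Theta_\lambda$ preserves $t$ and is the identity outside the support of $\eta_0$. Hence $V_\lambda\in X$ and $\norm{V_\lambda}_X\leq C\norm{V_0}_X$.

Let $J=\det D\Theta_\lambda$. Let $T_\lambda$ act on $z$ by multiplying $z_1$ and $z_3$ by $(D\Theta_\lambda)^{-T}$. By change of variables, $V_\lambda$ solves \eqref{res} in $Q_{1/2}$, with $P_i,p_i$ replaced by
$$P_i^\lambda(y,z)=J\,(D\Theta_\lambda)^{-1}P_i(\Theta_\lambda(y),T_\lambda z),\qquad p_i^\lambda(y,z)=J\,p_i(\Theta_\lambda(y),T_\lambda z).$$
These functions extend holomorphically to small complex $\lambda$. They do not depend on $\lambda$ outside the support of $\eta_0$.

For small $W\in X$, define $N_\rho(\lambda,W)=(E,H)$ by
\begin{align*}
E&=\eta\,(z_1-P_1^\lambda)+e_n\int_0^t\eta\,p_1^\lambda\,ds,\\
H&=\eta\,(z_3-\Lambda z_1-P_2^\lambda)+e_nt^{-m}\int_0^ts^{m-1}\eta\,p_2^\lambda\,ds,
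\end{align*}
where everything is evaluated at $z=jW$.

Consider the difference between the left side of \eqref{model}, evaluated at $V_\lambda$, and the right side, evaluated at $N_\rho(\lambda,V_\lambda)$. This pair of distributions depends locally on $V_\lambda$, $P_i^\lambda$ and $p_i^\lambda$. It vanishes in $Q_{1/2}$, and it is independent of $\lambda$ outside the support of $\eta_0$. So it is independent of $\lambda$ in all of $\Pi$. By the uniqueness in Proposition \ref{p1},
\begin{equation}\label{fix}
V_\lambda=\mathcal T_\lambda(V_\lambda),\qquad\text{where}\quad\mathcal T_\lambda(W)=V_0+\cS\big(N_\rho(\lambda,W)-N_\rho(0,V_0)\big).
\end{equation}

\emph{Step 3: analytic dependence on $\lambda$.} Expand $P_i^\lambda$ and $p_i^\lambda$ in power series in $(\lambda,z)$. Cauchy's estimates give geometric bounds for the coefficients and for their $y'$-derivatives, and hence for the norms in $\cA$ of their products with $\eta$. Since $\cA$ is a Banach algebra, $N_\rho$ is a bounded holomorphic map from a fixed ball of $\mathbb C^{n-1}\times X$ into $\cA^{2n}$. For the same reason, $N_\rho\to N_0$ uniformly on this ball. By Cauchy's estimates again, the derivatives converge uniformly on smaller balls.

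By \eqref{limit}, $N_0(\lambda,0)=0$ and $D_WN_0(0,0)=0$. We can therefore choose $r_0>0$ such that, for all small $\rho$,
$$\norm{D_W\mathcal T_\lambda(W)}\leq\tfrac12\qquad\text{when }|\lambda|\leq r_0,\ \norm W_X\leq r_0.$$
By \eqref{small}, we can then fix $\rho$ so small that $\norm{\mathcal T_\lambda(0)}_X\leq r_0/4$ for complex $|\lambda|\leq r_0$, and $\norm{V_\lambda}_X\leq r_0$ for real $|\lambda|\leq r_0$.

Thus $\mathcal T_\lambda$ is a contraction of the ball $\norm W_X\leq r_0$. Its fixed point is a uniform limit of iterates that are holomorphic in $\lambda$, so it is holomorphic in $\lambda$. By \eqref{fix}, it equals $V_\lambda$ for real $\lambda$. The first component of $V_\lambda$ at the origin is $\rho^{-1}\psi(\rho\lambda,0)$. This function of $\lambda$ is therefore analytic near $0$.
\end{proof}

We now prove Theorem \ref{t1}. Suppose that $f_1\neq f_2$. Apply Lemma \ref{l1} to $h=f_2-f_1$, and let $x_0\in\Sigma$ be the point it provides. Since $\partial_\nu u_1(x_0)\neq0$, the construction of Section 2 with $\delta=1$ gives a solution of \eqref{sys} with $c(0)\neq0$. By Proposition \ref{p2}, the boundary is analytic near $x_0$. This contradicts $x_0\in\Sigma$. Hence $f_1=f_2$, and unique continuation applied to $u_1-u_2$ gives $u_1=u_2$.

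Now let $f_1,f_2\in\mathcal C^\infty(I)$ be independent of $x$, with different Taylor series at $0$. Then $f_2-f_1=t^{m-1}c(t)$, with $c$ continuous and $c(0)\neq0$. The coefficients of \eqref{sys} are still admissible, and we reach the same contradiction. \qed

\subsection{Proof of Theorem \ref{t2}}
Suppose that the statement is false. Then there are $\Phi_i\to\mathrm{Id}$ in $\mathcal C^{1+\alpha}$, and $f_{j,i}$, $u_{j,i}$ satisfying the hypotheses, such that the left side $\delta_i$ of \eqref{stab} is positive and
\begin{equation}\label{contra}
\norm{\partial_\nu w_i}_{L^1(\Phi_i(S))}\to0,\qquad w_i=(u_{2,i}-u_{1,i})/\delta_i.
\end{equation}
Put $h_i=(f_{2,i}-f_{1,i})/\delta_i$. Then
$$-\Delta w_i-\beta\cdot\nabla w_i=q_iw_i+h_i(x,u_{1,i}),$$
with $q_i$ uniformly bounded. Pull the equations back to $\Omega$ by $\Phi_i$ and apply the Schauder estimate. This shows that $u_{j,i}\circ\Phi_i$ and $w_i\circ\Phi_i$ are bounded in $\mathcal C^{1+\alpha}(\overline\Omega)$.

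Along a subsequence, these functions converge in $\mathcal C^1$ to limits $u_j,w\in\mathcal C^{1+\alpha}(\overline\Omega)$, while $f_{j,i}\to f_j$ and $h_i\to h$ in $\mathcal F$. The limits satisfy
$$\norm h_{\mathcal F}+\norm w_{L^\infty}=1,\qquad w=\partial_\nu w=0\ \text{ on }S.$$
The $\delta_i$ are bounded, so $u_1$ and $u_2$ have the same flux on $S$. This flux does not vanish on $\Sigma$. By Theorem \ref{t1}, $f_1=f_2$ and $u_1=u_2$. Hence $\delta_i\to0$, and
$$-\Delta w-\beta\cdot\nabla w=\partial_tf_1(x,u_1)\,w+h(x,u_1).$$
If $h=0$, unique continuation gives $w=0$, which is impossible. So $h\neq0$.

Take $x_0,m,c$ from Lemma \ref{l1}, and normalize as in Section 2 for the limit $u_1$. For large $i$, the transforms $\psi_{j,i}$ of $u_{j,i}$ are defined on a fixed $\overline{Q_r}$. They are bounded in $\mathcal C^{1+\alpha}$ and converge in $\mathcal C^1$ to the transform $\psi$ of $u_1$.

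Set $\phi_i=(\psi_{2,i}-\psi_{1,i})/\delta_i$. Since $\partial_{x_n}u_{j,i}\geq1/2$ near $x_0$, the mean value theorem gives $|\phi_i|\leq2\norm{w_i}_{L^\infty}$. On $\{t=0\}$ we have $\phi_i=0$ and $|\partial_t\phi_i|\leq4|\partial_\nu w_i|$. Moreover, $\phi_i$ solves the second equation of \eqref{sys}, with source $h_i(y',\psi_{1,i},t)$ and with coefficients given by \eqref{coef} for $\delta=\delta_i$.

By the Schauder estimate, $\phi_i$ is bounded in $\mathcal C^{1+\alpha}(\overline{Q_{r/2}})$. A subsequence converges in $\mathcal C^1$ to some $\phi\in\mathcal C^{1+\alpha}(\overline{Q_{r/2}})$. By \eqref{contra}, $\partial_t\phi=0$ on $\{t=0\}$. So $(\psi,\phi)$ solves \eqref{sys}, with $\delta=0$ in \eqref{coef}. By Proposition \ref{p2}, $\partial\Omega$ is analytic near $x_0$. This contradicts $x_0\in\Sigma$. \qed

\subsection{Proof of Theorem \ref{t3}}
In this subsection $\mathbb D$ is the unit disc and $z=re^{i\theta}$. We use two real Hilbert spaces:
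\begin{itemize}
\item $\mathcal H$, the holomorphic functions $\varphi=\sum\varphi_lz^{l+1}$ in $H^4(\mathbb D)$, with $\varphi_l\in\R$ and $l\geq2$ even;
\item $\mathcal K$, the functions $\sum b_l\cos l\theta$ in $H^{7/2}(\partial\mathbb D)$, with $l\geq0$ even.
\end{itemize}
In both spaces the norm is equivalent to the $\ell^2$ norm of the coefficients multiplied by $(1+l)^{7/2}$.

For small real $a,s,\varepsilon$ and small $\varphi\in\mathcal H$, put
$$h(t)=24t^2-12t+1+s(1-4t)+a,\qquad J=|1+\varphi'|^2,$$
and solve
$$-\Delta v=2J,\qquad-\Delta w=J\,h(v+\varepsilon w)\quad\text{in }\mathbb D,\qquad v=w=0\quad\text{on }\partial\mathbb D.$$
Since $H^3(\mathbb D)$ is an algebra, the implicit function theorem at $\varepsilon=0$ gives $v,w\in H^5(\mathbb D)$, depending analytically on $(\varepsilon,a,s,\varphi)$. By local uniqueness, they are invariant under $z\mapsto-z$ and $z\mapsto\bar z$, and they are radial when $\varphi=0$. Thus
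$$\mathcal G(\varepsilon,a,s,\varphi)=\partial_rw|_{\partial\mathbb D}$$
is an analytic map into $\mathcal K$. Write $\mathcal G=\mathcal G_0+\mathcal G_1$, where $\mathcal G_0$ is the mean value. Then $\mathcal G_1=0$ when $\varphi=0$.

We compute at $\varepsilon=0$, $\varphi=0$. With $\varrho=r^2$, we have $v=(1-\varrho)/2$ and
$$h(v)=g(\varrho),\qquad g(\varrho)=6\varrho^2-6\varrho+1+s(2\varrho-1)+a.$$
Hence $\mathcal G_0=-\frac12\int_0^1g\,d\varrho=-a/2$. The derivatives with respect to $\varphi$ in the direction $z^{l+1}$ satisfy
\begin{gather*}
\dot J=2(l+1)r^l\cos l\theta,\qquad\dot v=(1-\varrho)r^l\cos l\theta,\\
-\Delta\dot w=2\big[(l+1)g-(1-\varrho)g'\big]r^l\cos l\theta.
\end{gather*}
Testing against $r^l\cos l\theta$ and integrating by parts, we get $\partial_r\dot w|_{\partial\mathbb D}=\mu_l\cos l\theta$, with
$$\mu_l=-\int_0^1\big[(l+1)g-(1-\varrho)g'\big]\varrho^l\,d\varrho=-l\int_0^1g\,\varrho^{l-1}\,d\varrho.$$
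In particular,
\begin{equation}\label{mu}
\mu_2=-a-\frac s3,\qquad\mu_l\big|_{a=s=0}=-\frac{(l-1)(l-2)}{(l+1)(l+2)}\in\Big[-1,-\frac15\Big]\quad\text{for }l\geq4.
\end{equation}

Now write $\varphi=\tau(z^3+\gamma)$, where $\tau\in\R$ and $\gamma\in\mathcal H$ contains only the modes $l\geq4$. The map $\mathcal G_0+\tau^{-1}\mathcal G_1$ extends analytically to $\tau=0$. At $\varepsilon=\tau=0$ it equals
$$-\frac a2+\mu_2\cos2\theta+\sum_{l\geq4}\mu_l\gamma_l\cos l\theta.$$
This expression vanishes at $(a,s,\gamma)=0$. By \eqref{mu}, its derivative in $(a,s,\gamma)$ at that point is an isomorphism onto $\mathcal K$. The implicit function theorem therefore gives, for all small $\varepsilon,\tau>0$, small $(a,s,\gamma)$ with $\mathcal G=0$.

Let $\Phi(z)=z+\varphi(z)$ and $\Omega=\Phi(\mathbb D)$. The map $\Phi$ is close to the identity in $\mathcal C^{2+\alpha}(\overline{\mathbb D})$, so it is a conformal diffeomorphism and $\Omega$ is strictly convex. Since $\Phi$ is odd and not linear, the Schwarz lemma shows that $\Omega$ is not a disc.

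The functions $u_1=v\circ\Phi^{-1}$ and $u_2=(v+\varepsilon w)\circ\Phi^{-1}$ vanish on $\partial\Omega$ and have the same normal derivative. They solve $-\Delta u_j=f_j(u_j)$ with $f_1=2$ and $f_2=2+\varepsilon h$. For small $\varepsilon>0$, the quadratic polynomial $f_2$ is positive on $\R$. So $u_j>0$ in $\Omega$ and $\partial_\nu u_j<0$ on $\partial\Omega$. Finally, $f_1\neq f_2$, so Theorem \ref{t1} shows that $\partial\Omega$ has no singular point. \qed

\end{document}
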